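\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\title{A Short Proof of Pattern Universality for Tight Hamilton Cycles and Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng recently proved that if $n$ is large and $H_1,\dots,H_n$ are $k$-graphs on the same $n$ vertices, each of minimum codegree at least $(1/2+\alpha)n$, then some tight Hamilton cycle has its $i$th edge in $H_i$ for all $i$.
We give a short proof that uses only Hall's theorem and a hypergeometric tail bound.
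The idea is to give each position of a connecting path its own random set of polylogarithmic size.
Connecting then follows from the pigeonhole principle, and the absorber needs just one spare vertex per set.
The same method reproves Deng's companion theorem on spanning trees, without distinguishing between trees with many and with few leaves.
\end{abstract}

\maketitle

\section{Introduction}

Dirac~\cite{Dirac} showed that minimum degree $n/2$ forces a Hamilton cycle in a graph of order $n\ge3$.
This paper concerns a version of his theorem in which the host is a hypergraph and changes from each edge of the cycle to the next.

Let $H$ be a $k$-uniform hypergraph, or \emph{$k$-graph}.
The \emph{neighborhood} $N_H(S)$ of a set $S$ of $k-1$ vertices consists of the vertices that complete $S$ to an edge.
The smallest size of a neighborhood is the \emph{minimum codegree} $\delta_{k-1}(H)$.
A \emph{tight Hamilton cycle} is given by an ordering $v_1,\dots,v_n$ of all the vertices; its $i$th edge is $\{v_i,\dots,v_{i+k-1}\}$, with indices modulo $n$.
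By a theorem of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06,RRS08}, minimum codegree $(1/2+o(1))n$ forces such a cycle.

A \emph{collection} is a sequence $\cH=(H_1,\dots,H_m)$ of not necessarily distinct $k$-graphs with the same vertex set.
We refer to the indices as \emph{colors} and put $\delta_{k-1}(\cH):=\min_i\delta_{k-1}(H_i)$, dropping the subscript when $k=2$.

\subsection{Transversal and pattern thresholds}

A \emph{transversal} copy of a hypergraph takes its edges from different members of the collection, in any order.
Joos and Kim~\cite{JK} proved the transversal form of Dirac's theorem.
Asymptotic counterparts are due to Cheng, Han, Wang, Wang and Yang~\cite{CHWWY} for tight Hamilton cycles, and to Montgomery, M\"uyesser and Pehova~\cite{MMP} for spanning trees.

In the \emph{pattern} problem, the color of every edge is part of the input.
Bowtell, Morris, Pehova and Staden~\cite{BMPS} proved that minimum degree $(1/2+o(1))n$ still suffices for Hamilton cycles in graphs.
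Their proof uses Montgomery's robustly matchable templates~\cite{Mont}, and it was adapted to powers of cycles by Heath, Hyde, Morrison and Ogden~\cite{HHMO}.
Deng~\cite{Deng} then obtained the following two theorems.

\begin{theorem}[{\cite[Theorem~1.1]{Deng}; \cite{BMPS} for $k=2$}]\label{thm:cycle}
Fix $k\ge2$ and $\alpha>0$, and let $n$ be sufficiently large in terms of $k$ and $\alpha$.
If $\cH=(H_1,\dots,H_m)$ is a collection of $k$-graphs on $n$ vertices with $\delta_{k-1}(\cH)\ge(1/2+\alpha)n$, then for each $\chi\colon[n]\to[m]$ some tight Hamilton cycle has its $i$th edge in $H_{\chi(i)}$ for all $i\in[n]$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{Deng}}]\label{thm:tree}
Each $\alpha>0$ admits a constant $c>0$ with the following property for all sufficiently large $n$.
Suppose that $\cG=(G_1,\dots,G_m)$ is a collection of graphs on an $n$-set $V$ with $\delta(\cG)\ge(1/2+\alpha)n$, that $T$ is a tree of order $n$ with $\Delta(T)\le n^c$, and that $\chi\colon E(T)\to[m]$.
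Then some bijection $V(T)\to V$ maps each edge $e$ of $T$ to an edge of $G_{\chi(e)}$.
\end{theorem}

\subsection{Main results}

Our main contribution is a short proof of Theorem~\ref{thm:cycle}.
The proof in~\cite{Deng} builds a random walk from the normal fractional matchings of Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO}, and shows by coupling that it mixes.
This yields a count of connecting paths, which leads to a count of reachable sets and then to a randomly selected absorber based on two-step swaps.
A martingale analysis gives an almost spanning family of paths.

We keep the absorption scheme of~\cite{RRS06}, but need none of these ingredients.
In place of one large reservoir we use many \emph{cells}: sets of about $\log^2n$ vertices in which every neighborhood has a majority.
Each position of a connecting path receives its own cell.
This simplifies two steps at once.
\begin{itemize}
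\item Vertices taken from different cells are distinct, so one connection is enough and nothing has to be counted. The number of reachable ends keeps increasing until all ends are reachable, and this happens soon because cells are small.
\item Every cell loses exactly one vertex to the connecting paths. The absorber therefore only needs one spare vertex in each cell, able to replace any other vertex of that cell.
\end{itemize}
The proof also gives a polynomial error term in the codegree condition (Section~\ref{sec:remarks}).
With one further lemma, the method proves Theorem~\ref{thm:tree}.

Several ideas are borrowed.
Connecting by growing the set of reachable ends goes back to~\cite{RRS06}.
Making a position accept two given vertices through common neighborhoods is standard; see \cite[Lemma~5.3]{Deng}, and see \cite{BHKMPP,KM} for such switches in trees.
Our absorber is a relative of the gadget in~\cite{BMPS} that accepts any one vertex of a bounded set, although we need no template to combine the gadgets.
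The random process in our almost cover is that of~\cite{BMPS}, run on $(k-1)$-tuples with an integral version of Deng's balanced extensions.
Bowtell et al.\ already point out that this process removes a uniformly random subset of each part; we use this fact directly, in place of their nibble analysis.
Finally, cutting a tree into pieces and treating the top levels of each piece separately follows~\cite[Section~7.1]{Deng}.

\subsection{Organisation}

Section~\ref{sec:prelim} introduces cells and an expansion property.
Section~\ref{sec:proof} derives Theorem~\ref{thm:cycle} from three lemmas, which are proved in Sections~\ref{sec:connect}--\ref{sec:cover}.
Theorem~\ref{thm:tree} is proved separately in Section~\ref{sec:tree}, and Section~\ref{sec:remarks} records quantitative bounds.

\section{Notation and preliminaries}\label{sec:prelim}

We write $[i,j]:=\{i,\dots,j\}$ and $[j]:=[1,j]$.
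In Theorem~\ref{thm:cycle} we may replace $\cH$ by $(H_{\chi(1)},\dots,H_{\chi(n)})$ and $\chi$ by the identity.
So fix $k\ge2$, $0<\alpha<1/2$, a large $n$, and a collection $\cH=(H_1,\dots,H_n)$ on an $n$-set $V$ with $\delta_{k-1}(\cH)\ge(1/2+\alpha)n$.
Extend the indices by $H_{i+n}:=H_i$.
Put
\[
b:=\lceil\log^2n\rceil,\qquad r:=b^k,\qquad K:=\lceil n^{1/2}\rceil,\qquad h:=\lceil n^{3/4}\rceil .
\]
As $n$ is large, we have $b,K\ge k$ and
\begin{equation}\label{eq:param}
n^{k}e^{-\alpha^2b/8}\le n^{-2},\qquad 4hb^2r\le\alpha n,\qquad (b+2)Kr\le h.
\end{equation}

We call integers \emph{positions}, and intervals of $k$ positions \emph{windows}.
For an interval $I$, an \emph{$I$-path} is a sequence $(x_i)_{i\in I}$ of distinct vertices such that $\{x_i,\dots,x_{i+k-1}\}\in E(H_i)$ for every window $[i,i+k-1]\subseteq I$.
A \emph{path} is an $I$-path for some $I$, so paths always have the correct colors.
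Any sequence of fewer than $k$ distinct vertices, including the empty one, is a path wherever it is placed.
Juxtaposition denotes concatenation along consecutive intervals.
If $PQ$ and $QR$ are paths, $Q$ has at least $k$ vertices, and $P$ and $R$ are disjoint, then $PQR$ is a path.

Let $\cN$ be the family of all neighborhoods $N_{H_i}(S)$, so that $|\cN|\le n^k$.
A nonempty set $X\subseteq V$ is \emph{good} if $|N\cap X|\ge(1/2+\alpha/4)|X|$ for all $N\in\cN$.
A \emph{cell} is a good set of size $b$.
Every good set $X$ satisfies
\begin{equation}\label{eq:two}
|N\cap N'\cap X|\ge\alpha|X|/2>0\qquad\text{for all }N,N'\in\cN.
\end{equation}

The only concentration inequality we use is the following.

\begin{lemma}[Hoeffding~\cite{Hoeff}]\label{lem:hoeff}
If $B\subseteq W$ are finite sets, $X$ is a uniformly random $t$-subset of $W$, and $\varepsilon>0$, then $\Pr\bigl(|B\cap X|\le(|B|/|W|-\varepsilon)t\bigr)\le e^{-2\varepsilon^2t}$.
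\end{lemma}

\begin{proposition}\label{prop:good}
Let $W\subseteq V$ with $|W|\ge(1-\alpha/2)n$, and let $b\le t\le|W|$.
A uniformly random $t$-subset of $W$ is good with probability at least $1-n^{-2}$.
In particular, $V$ contains $\lfloor n/b\rfloor$ disjoint cells.
\end{proposition}

\begin{proof}
Each $N\in\cN$ has $|N\cap W|\ge(1/2+\alpha/2)|W|$.
By Lemma~\ref{lem:hoeff} with $\varepsilon=\alpha/4$, the failure probability is at most $n^ke^{-\alpha^2b/8}\le n^{-2}$.
For the last assertion, take $\lfloor n/b\rfloor$ disjoint $b$-subsets of $V$ uniformly at random and use a union bound.
\end{proof}

Both the connecting lemma and the almost cover come from the next observation.
Call $(x_2,\dots,x_k)$ an \emph{$H$-successor} of $(x_1,\dots,x_{k-1})$ if $\{x_1,\dots,x_k\}\in E(H)$.

\begin{lemma}[Expansion]\label{lem:expand}
Let $H$ be a member of $\cH$, and let $X_1,\dots,X_k$ be disjoint good sets of the same size.
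Given $\cA\subseteq X_1\times\dots\times X_{k-1}$, let $\cA^+$ be the set of $H$-successors of its members in $X_2\times\dots\times X_k$.
Then $|\cA^+|\ge|\cA|$.
If equality holds, then $(x_2,\dots,x_{k-1},y)\in\cA^+$ for all $(x_1,\dots,x_{k-1})\in\cA$ and all $y\in X_k$.
\end{lemma}

\begin{proof}
Let $t$ be the common size.
Fix $\mathbf{s}\in X_2\times\dots\times X_{k-1}$ (the empty tuple if $k=2$), and put $B:=\{x:(x,\mathbf{s})\in\cA\}$ and $B^+:=\{y:(\mathbf{s},y)\in\cA^+\}$.
If $0<|B|\le t/2$, then a single vertex of $B$ already gives $|B^+|>t/2\ge|B|$.
If $|B|>t/2$, then the neighborhood of $(\mathbf{s},y)$ meets $B$ for every $y\in X_k$, so $B^+=X_k$.
Hence $|B^+|\ge|B|$, with equality only if $B=\varnothing$ or $B^+=X_k$.
Summing over $\mathbf{s}$ proves both assertions.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Main lemmas}

The first lemma fills a gap with one vertex from each of a given sequence of cells.
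It allows two alternatives on each side of the gap, which is what the absorber will need.

\begin{lemma}[Connecting]\label{lem:connect}
Let $I$ be an interval with $|I|\ge r$, and let $X_i$, $i\in I$, be disjoint cells.
Let $P,P'$ be paths ending just before $I$ and let $R,R'$ be paths starting just after $I$, all four avoiding these cells.
Then there is an $I$-path $Q=(x_i)_{i\in I}$ with $x_i\in X_i$ for all $i$ such that $PQ$, $P'Q$, $QR$ and $QR'$ are paths.
\end{lemma}

The second lemma provides $h$ cells whose unused vertices can always be put on a path.

\begin{lemma}[Absorber]\label{lem:absorb}
There are an integer $a$ and a set $A\subseteq V$ with $|A|=a+h\le\alpha n/2$, containing cells $Z_1,\dots,Z_h$ and $(k-1)$-tuples $\mathbf{x},\mathbf{y}$, all pairwise disjoint, such that the following holds.
For all $z_1\in Z_1,\dots,z_h\in Z_h$, the set $A\setminus\{z_1,\dots,z_h\}$ is the vertex set of a $[1,a]$-path that begins with $\mathbf{x}$ and ends with $\mathbf{y}$.
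\end{lemma}

The third lemma covers nearly all the other vertices.

\begin{lemma}[Almost path cover]\label{lem:cover}
Let $W\subseteq V$ with $|W|\ge(1-\alpha/2)n$, let $s:=\lfloor|W|/K\rfloor-b$, and let $I_1,\dots,I_s$ be intervals of size $K$.
Then $W$ contains disjoint paths $P_1,\dots,P_s$, where $P_j$ is an $I_j$-path.
\end{lemma}

\subsection{Proof outline}

We set the absorber aside and partition the remaining vertices into few paths, regarding each vertex missed by the almost cover as a path of its own.
These paths are placed far apart on the cycle.
Exactly $h$ positions stay empty, one for each cell $Z_j$.
The connecting lemma fills them, and the absorber takes what is left of the cells.

\subsection{Proof of Theorem~\ref{thm:cycle}}

\begin{proof}
Take $a$, $A$, $Z_1,\dots,Z_h$, $\mathbf{x}$ and $\mathbf{y}$ from Lemma~\ref{lem:absorb}.
Put $W:=V\setminus A$, $s:=\lfloor|W|/K\rfloor-b$ and $p:=s+(|W|-sK)$.
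Since $s\le K$ and $|W|-sK<(b+1)K$, we get $(p+1)r\le h$ from~\eqref{eq:param}.
The interval $[a+1,n]$ has $|W|+h$ positions, so we can split it into consecutive intervals
\[
J_0,\ I_1,\ J_1,\ \dots,\ I_p,\ J_p
\]
with $|I_j|=K$ for $j\le s$, $|I_j|=1$ for $j>s$, and $|J_j|\ge r$ for all $j$.
Here $\sum_j|I_j|=|W|$ and $\sum_j|J_j|=h$.

Lemma~\ref{lem:cover} gives disjoint $I_j$-paths $P_j$ in $W$ for $j\le s$.
Let $P_{s+1},\dots,P_p$ be the uncovered vertices of $W$, placed at $I_{s+1},\dots,I_p$.
Let $P_0$ be $\mathbf{y}$ placed at $[a-k+2,a]$, and let $P_{p+1}$ be $\mathbf{x}$ placed at $[n+1,n+k-1]$.
Assign the cells $Z_1,\dots,Z_h$ bijectively to the positions in $J_0\cup\dots\cup J_p$.
For $j=0,\dots,p$ in turn, obtain a $J_j$-path $Q_j$ from Lemma~\ref{lem:connect}, applied with $P=P'=P_0Q_0\cdots Q_{j-1}P_j$ and $R=R'=P_{j+1}$.

The result $P_0Q_0P_1\cdots Q_pP_{p+1}$ is an $[a-k+2,n+k-1]$-path from $\mathbf{y}$ to $\mathbf{x}$.
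Its vertices outside $\mathbf{x}$ and $\mathbf{y}$ are those of $W$ and exactly one vertex $z_j$ of each $Z_j$.
Lemma~\ref{lem:absorb} gives a $[1,a]$-path from $\mathbf{x}$ to $\mathbf{y}$ on $A\setminus\{z_1,\dots,z_h\}$.
Together the two paths form a cyclic ordering of $V$.
The first supplies its edges in $H_{a-k+2},\dots,H_n$, and the second supplies those in $H_1,\dots,H_{a-k+1}$.
\end{proof}

\section{Connecting}\label{sec:connect}

We choose the two ends of $Q$ greedily and then show that one can be reached from the other.

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
After shifting the indices we may assume that $I=[\ell]$; note that $\ell\ge r\ge2k$.
Choose $x_i\in X_i$ for $i=1,\dots,k-1$ in this order.
In each of $PQ$ and $P'Q$, the window ending at $i$, if it is present, requires $x_i$ to lie in one already determined member of $\cN$.
By~\eqref{eq:two}, both requirements can be met.
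Symmetrically, choose $x_\ell,x_{\ell-1},\dots,x_{\ell-k+2}$ to satisfy the windows of $QR$ and $QR'$ starting at these positions.
Only the windows inside $I$ remain.

For $i\in[\ell-k+2]$, put $\Omega_i:=X_i\times\dots\times X_{i+k-2}$.
Let $\cA_1:=\{(x_1,\dots,x_{k-1})\}$, and let $\cA_{i+1}$ be the set of $H_i$-successors in $\Omega_{i+1}$ of members of $\cA_i$.
By Lemma~\ref{lem:expand},
\[
1=|\cA_1|\le|\cA_2|\le\dots\le|\cA_{\ell-k+2}|\le b^{k-1}.
\]
There are $\ell-k+1\ge(k-1)b^{k-1}$ steps, and fewer than $b^{k-1}$ of them are strict increases.
Hence $|\cA_i|=|\cA_{i+1}|=\dots=|\cA_{i+k-1}|$ for some $i$.

Start from any tuple in $\cA_i$ and apply the equality case of Lemma~\ref{lem:expand} at each of these $k-1$ steps.
Each time we drop the first entry and may append an arbitrary vertex of the next cell, so $\cA_{i+k-1}=\Omega_{i+k-1}$.
By monotonicity, $\cA_{\ell-k+2}=\Omega_{\ell-k+2}$.
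In particular, this set contains $(x_{\ell-k+2},\dots,x_\ell)$, and tracing this tuple back to $\cA_1$ gives $Q$.
\end{proof}

\section{Absorption}\label{sec:absorb}

In each cell we name one vertex the spare.
Every other vertex of the cell gets a position on the path at which the spare can replace it.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Put $g:=h(b-1)$ and $a:=g+(g+1)r$.
Split $[a]$ into intervals $I_0,\dots,I_g$ of size $r$, separated by $g$ single positions.
By Proposition~\ref{prop:good} we can take disjoint cells $Z_1,\dots,Z_h$ and $X_i$, $i\in I_0\cup\dots\cup I_g$, since altogether they need at most $2hb^2r\le\alpha n/2$ vertices.
Pick a spare $w_j\in Z_j$ for each $j\in[h]$.
List as $D_1,\dots,D_g$ the pairs $\{w_j,v\}$ with $j\in[h]$ and $v\in Z_j\setminus\{w_j\}$.

For $t=0,\dots,g$ in turn, obtain an $I_t$-path $Q_t$ through the cells $X_i$ from Lemma~\ref{lem:connect}, with the following choices.
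The paths $R,R'$ are the two vertices of $D_{t+1}$, and are empty if $t=g$.
The paths $P,P'$ are the two sequences $Q_{t-1}v$ with $v\in D_t$, which are paths by the previous step, and are empty if $t=0$.
Thus $Q_{t-1}vQ_t$ is a path whenever $v\in D_t$.
Since $r\ge k$, it follows that
\[
Q_0\,v_1\,Q_1\,v_2\cdots v_g\,Q_g
\]
is a $[1,a]$-path for every choice of distinct vertices $v_t\in D_t$.

Let $A$ consist of the vertices of $Z_1,\dots,Z_h$ and $Q_0,\dots,Q_g$, so that $|A|=a+h\le\alpha n/2$.
Let $\mathbf{x}$ be the first $k-1$ vertices of $Q_0$, and let $\mathbf{y}$ be the last $k-1$ vertices of $Q_g$.
Given $z_1,\dots,z_h$, select $v$ from the pair $\{w_j,v\}$ unless $v=z_j$, in which case select $w_j$.
This uses each vertex of $Z_j\setminus\{z_j\}$ exactly once and does not use $z_j$, as required.
\end{proof}

\section{Almost path cover}\label{sec:cover}

We remove random paths from $K$ random sets in such a way that each set, taken on its own, stays uniformly random.

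\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Choose disjoint sets $X_1,\dots,X_K\subseteq W$ of size $s+b$ uniformly at random.
In each round $j=1,\dots,s$ we delete one vertex from every $X_i$, as follows.

Suppose first that all the current sets are good.
Write $I_j=[q+1,q+K]$ and $\Omega_i:=X_i\times\dots\times X_{i+k-2}$.
By Lemma~\ref{lem:expand} and Hall's theorem, for each $i\in[K-k+1]$ there is a bijection $\Omega_i\to\Omega_{i+1}$ sending every tuple to one of its $H_{q+i}$-successors.
Pick a uniformly random tuple in $\Omega_1$ and follow these bijections.
This traces out an $I_j$-path $P_j$ with one vertex in each $X_i$, and we delete its vertices.
Every tuple along the way is uniform in its $\Omega_i$, so the vertex deleted from $X_i$ is uniform in $X_i$.
If some current set is not good, we simply delete a uniformly random vertex from each $X_i$.

In both cases, given the past, the vertex deleted from $X_i$ is uniform in $X_i$.
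By induction, at the start of each round $X_i$ is a uniformly random subset of $W$ of its size, and this size exceeds $b$.
By Proposition~\ref{prop:good}, the probability that some set is not good at the start of some round is at most $sKn^{-2}<1$.
So with positive probability every round produces its path.
\end{proof}

This completes the proof of Theorem~\ref{thm:cycle}.

\section{Spanning trees}\label{sec:tree}

We now prove Theorem~\ref{thm:tree}.
Since $\chi$ uses fewer than $n$ colors, we may assume that $m=n$ and use Section~\ref{sec:prelim} with $k=2$ and $\cH=\cG$.

\subsection{Reaching the uniform distribution}

The argument of Section~\ref{sec:cover} needs exactly uniform vertices, whereas a piece of a tree has to start next to a vertex that is already embedded.
We show that exact uniformity can be restored in a bounded number of steps.

We use the weighted form of Hall's theorem~\cite{Gale}.
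It concerns a bipartite graph with nonnegative weights $\mu$ on one class and $\nu$ on the other class $Y$, such that $\mu(N(B))\ge\nu(B)$ for all $B\subseteq Y$.
It gives nonnegative edge weights that sum to $\nu(v)$ at each $v\in Y$, and to at most $\mu(u)$ at each vertex $u$ of the first class.

Call a random vertex $x$ of $V$ \emph{$\theta$-mixed} if $\Pr(x\in N)\ge\theta/2$ for all $N\in\cN$.

\begin{lemma}\label{lem:mix}
Let $G$ be a member of $\cG$, let $Y$ be good, and let $x$ be $\theta$-mixed, where $0<\theta\le1$.
Then one can choose a random vertex $y\in N_G(x)\cap Y$ so that $\Pr(y=v)\ge\theta/|Y|$ for all $v\in Y$.
In particular, $y$ is $(1+\alpha/2)\theta$-mixed, and if $\theta=1$ then $y$ is uniform in $Y$.
\end{lemma}

\begin{proof}
Consider the bipartite graph defined by $G$ between $V$ and a copy of $Y$, with $\mu(u):=\Pr(x=u)$ and $\nu(v):=\theta/|Y|$.
Let $\varnothing\ne B\subseteq Y$.
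If $|B|\le|Y|/2$, then $\mu(N(B))\ge\theta/2\ge\nu(B)$, because $N(B)$ contains a member of $\cN$.
Otherwise $N(B)=V$, as $Y$ is good, so $\mu(N(B))=1\ge\nu(B)$.
Take the edge weights $\omega$ given by the weighted Hall theorem.
Every $u\in V$ has a neighbor in $Y$, so we can increase the weights until they sum to exactly $\mu(u)$ at each $u$.
Given $x=u$, choose $y=v$ with probability $\omega(uv)/\mu(u)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

\begin{proof}
Let $L\ge5$ be the least integer with $\alpha(1+\alpha/2)^{L-1}\ge1$.
Put $c:=1/(20L)$ and $D:=n^c$, so that $D^L=n^{0.05}$ and $2\le D\le n^{0.01}$.
At most $D^i$ vertices of $T$ lie at distance less than $i$ from a given vertex.
Hence every $S\subseteq V(T)$ contains at least $|S|/D^i$ vertices at pairwise distance at least $i$.

\medskip\noindent\textbf{Cutting the tree.}
A \emph{branch} of a rooted tree is a vertex together with all its descendants.
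If a rooted subtree of $T$ has at least $t\ge1$ vertices, then its smallest branch with at least $t$ vertices has at most $1+Dt\le2Dt$ vertices.
Root $T$ anywhere and take such a branch $F_0$ for $t=n^{0.9}$.
Now move the root of $T$ to the top vertex of $F_0$, so that $T-F_0$ is a branch.
Cut from it a branch $F^*$ for $t=n^{0.7}$.
Then repeatedly cut off branches for $t=n^{1/2}$; when fewer than $n^{1/2}$ vertices remain, they form one last piece, if there are any.
Call the pieces cut after $F^*$, in reverse order, $F_1,\dots,F_s$.
We have $s\le n^{1/2}+1$, and each of these pieces has at most $M:=\lceil2Dn^{1/2}\rceil$ vertices.
In the sequence $F_0,F_1,\dots,F_s,F^*$, the root of each piece other than $F_0$ has its parent in an earlier piece, and there are no other edges between pieces.

A vertex of $F_j$, $j\in[s]$, is \emph{deep} if its distance from the root of $F_j$ is at least $L$.
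Choose $Mb$ non-root vertices of $F^*$ at pairwise distance at least $3$, and call them \emph{pins}.
This is possible since $(|F^*|-1)/D^3\ge n^{0.66}$.
The vertices outside $F_0$ that are neither deep nor pins are \emph{free}.
Their number $q$ is at most $sD^L+|F^*|\le n^{3/4}$.
Finally, choose $q(b-1)$ non-root vertices of $F_0$ at pairwise distance at least $5$, and call them \emph{slots}.
This is possible since $(|F_0|-1)/D^5\ge n^{0.84}$.
All neighbors of slots lie in $F_0$.

\medskip\noindent\textbf{The absorber.}
Take disjoint cells $Z_x$, one for each free vertex $x$, and a spare $w_x\in Z_x$ in each.
Assign the $q(b-1)$ pairs $\{w_x,v\}$ with $v\in Z_x\setminus\{w_x\}$ bijectively to the slots.
We embed the other vertices of $F_0$ injectively outside the cells.
First map each neighbor of a slot to a vertex adjacent, in the color of the edge between them, to both members of the slot's pair.
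Then embed the remaining non-slot vertices from the root downwards, respecting $\chi$.
Each of them is at distance two from at most one slot, so it has at most two embedded neighbors when its turn comes.
Thus every choice is restricted to at most two members of $\cN$.
These have at least $2\alpha n$ common vertices, of which at most $|F_0|+qb=o(n)$ are forbidden.

Let $A$ be the union of the cells and the images chosen so far, and put $W:=V\setminus A$.
Then $|A|=|F_0|+q\le\alpha n/2$, and $|W|$ is the number of deep vertices plus $Mb$.

\medskip\noindent\textbf{The almost cover.}
Label the deep vertices by elements of $[M]$, with distinct labels inside each piece, and let $d_i$ be the number with label $i$.
Partition $W$ uniformly at random into sets $X_1,\dots,X_M$ with $|X_i|=d_i+b$.
In round $j=1,\dots,s$, provided that all sets $X_i$ have been good so far, we embed $F_j$ at random.
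A free vertex $x$ goes into $Z_x$.
A deep vertex with label $i$ goes into $X_i$, and at the end of the round its image is deleted from $X_i$.
The images are therefore distinct.

The rule is as follows, with all probabilities conditional on the past.
Map the root $x$ of $F_j$, which is free, to a uniformly random vertex of $Z_x$ among those adjacent in the required color to the image of its parent.
By~\eqref{eq:two}, this image is $\alpha$-mixed.
Going down $F_j$, choose the image of each child from that of its parent by Lemma~\ref{lem:mix}.
By induction, the image of a vertex at distance $t$ from the root is $\min\{1,\alpha(1+\alpha/2)^t\}$-mixed.
By the choice of $L$, the lemma applies with $\theta=1$ to every deep vertex, whose image is thus uniform in its set $X_i$.

If some $X_i$ ever fails to be good, we stop embedding and make the remaining scheduled deletions uniformly at random.
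As in Section~\ref{sec:cover}, each $X_i$ is then at all times a uniformly random subset of $W$ of its current size, which is at least $b$.
Altogether $\sum_i(d_i+1)\le n$ sets occur.
By Proposition~\ref{prop:good}, with positive probability all of them are good, in which case $F_1,\dots,F_s$ are all embedded.
Fix such an outcome.

\medskip\noindent\textbf{Completing the embedding.}
Exactly $Mb$ vertices of $W$ are unused; map the pins bijectively to them.
Embed the other vertices $x$ of $F^*$ from the root downwards, each into its cell $Z_x$.
When its turn comes, $x$ has at most two embedded neighbors, namely its parent and at most one child that is a pin.
So~\eqref{eq:two} provides an image that respects $\chi$.
This takes care of all edges at pins, since every neighbor of a pin is a free vertex of $F^*$.

Now $W$ is covered, and exactly one vertex of each cell is used.
Fill the slot of the pair $\{w_x,v\}$ with $v$ if $v$ is unused, and with $w_x$ otherwise.
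The result is a bijection $V(T)\to V$ that respects $\chi$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:cycle} depends on the values of $\alpha$ and $b$ only through~\eqref{eq:param} and the inequality $b\ge k$.
For large $n$ these also hold with $b=\lceil n^{1/(10k)}\rceil$ and $\alpha=n^{-1/(25k)}$.
Indeed, in that case $\alpha^2b\ge n^{1/(50k)}$, $hb^2r=O(n^{0.95})$, $\alpha n\ge n^{0.98}$ and $bKr=O(n^{0.65})$.
Hence, for fixed $k\ge2$ and large $n$, the conclusion of Theorem~\ref{thm:cycle} already follows from
\[
\delta_{k-1}(\cH)\ge n/2+n^{1-1/(25k)}.
\]
Deng~\cite{Deng} asks whether an additive constant suffices.
Our argument cannot reach this, because small random sets would no longer inherit a majority from every neighborhood.

For trees, the proof gives $c=\Omega(\alpha/\log(1/\alpha))$ as $\alpha\to0$.
By~\cite[Theorem~1.4]{Deng}, the conclusion of Theorem~\ref{thm:tree} can fail for small $\alpha$ when $\Delta(T)=\sqrt n+1$.
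We do not know whether $c$ can be taken independent of $\alpha$.
In our proof the dependence arises only from the number of applications of Lemma~\ref{lem:mix} needed to reach the uniform distribution.

\begin{thebibliography}{99}

\bibitem{BHKMPP}
J.~B\"ottcher, J.~Han, Y.~Kohayakawa, R.~Montgomery, O.~Parczyk and Y.~Person.
Universality for bounded degree spanning trees in randomly perturbed graphs.
\emph{Random Structures Algorithms}, 55:854--864, 2019.

\bibitem{BMPS}
C.~Bowtell, P.~Morris, Y.~Pehova and K.~Staden.
Universality for transversal Hamilton cycles.
\emph{Bull. Lond. Math. Soc.}, 57:711--729, 2025.

\bibitem{CHWWY}
Y.~Cheng, J.~Han, B.~Wang, G.~Wang and D.~Yang.
Transversal Hamilton cycle in hypergraph systems.
\emph{SIAM J. Discrete Math.}, 39:55--74, 2025.

\bibitem{Deng}
L.~Deng.
Prescribed color patterns in tight Hamilton cycles and spanning trees.
arXiv:2611.07421, 2026.

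\bibitem{Dirac}
G.~A. Dirac.
Some theorems on abstract graphs.
\emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{Gale}
D.~Gale.
A theorem on flows in networks.
\emph{Pacific J. Math.}, 7:1073--1082, 1957.

\bibitem{GGJKO}
S.~Glock, S.~Gould, F.~Joos, D.~K\"uhn and D.~Osthus.
Counting Hamilton cycles in Dirac hypergraphs.
\emph{Combin. Probab. Comput.}, 30:631--653, 2021.

\bibitem{HHMO}
E.~Heath, J.~Hyde, N.~Morrison and S.~Ogden.
Universality for transversal powers of Hamilton cycles.
arXiv:2510.18163, 2025.

\bibitem{Hoeff}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{JK}
F.~Joos and J.~Kim.
On a rainbow version of Dirac's theorem.
\emph{Bull. Lond. Math. Soc.}, 52:498--504, 2020.

\bibitem{KM}
A.~Kathapurkar and R.~Montgomery.
Spanning trees in dense directed graphs.
\emph{J. Combin. Theory Ser. B}, 156:223--249, 2022.

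\bibitem{Mont}
R.~Montgomery.
Spanning trees in random graphs.
\emph{Adv. Math.}, 356:106793, 2019.

\bibitem{MMP}
R.~Montgomery, A.~M\"uyesser and Y.~Pehova.
Transversal factors and spanning trees.
\emph{Adv. Comb.}, Paper No.~3, 2022.

\bibitem{RRS06}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi.
A Dirac-type theorem for 3-uniform hypergraphs.
\emph{Combin. Probab. Comput.}, 15:229--251, 2006.

\bibitem{RRS08}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi.
An approximate Dirac-type theorem for $k$-uniform hypergraphs.
\emph{Combinatorica}, 28:229--260, 2008.

\end{thebibliography}

\end{document}
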